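\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dto}{\overset{\mathrm d}{\longrightarrow}}

\title{Signal detection via Phi-divergences and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Summary:} Ditzhaus gave a criterion under which all
$\Phi$-divergence tests of Jager and Wellner detect rare and weak signals in
a general mixture. We derive it from the triangle inequality for the Hellinger
distance and one application of Markov's inequality. We also give short proofs
of his accompanying theorems on the null limit, on the lack of power at the
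detection boundary and on optimality in the model of Cai and Wu. The statement
about the boundary becomes stronger: these tests have no asymptotic power
against any contiguous sequence of i.i.d.\ alternatives.
\end{abstract}

\section{Introduction}

A screening study in genomics or astronomy produces a large number of
measurements, and the first question is whether any of them carries a signal.
If the signals are few and weak, no single measurement settles this. In the
usual model one observes i.i.d.\ variables $X_1,\dots,X_n$ with distribution
\[
  Q_n=(1-\varepsilon_n)P_0+\varepsilon_n\mu_n .
\]
The noise distribution $P_0$ is continuous and known, whereas the signal
distribution $\mu_n$ and the signal probability $\varepsilon_n\to0$ are unknown.
The task is to test
\[
  \mathcal H_{0,n}:\varepsilon_n=0\quad\text{versus}\quad
  \mathcal H_{1,n}:\varepsilon_n>0 .
\]
Tests \emph{completely separate} the hypotheses if the sum of their two error
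probabilities tends to $0$, and have \emph{no power} if it tends to $1$.
Unspecified limits refer to $n\to\infty$.

For normal location mixtures, Ingster \cite{I} found the boundary of the region
where complete separation is possible. Donoho and Jin \cite{DJin} showed that
higher criticism attains it, and Jager and Wellner \cite{JW} did the same for a
family of $\Phi$-divergence statistics $S_n(s)$, $-1\le s\le2$. Beyond
normality, Cai and Wu \cite{CW} computed detection boundaries by means of the
Hellinger distance, and Ditzhaus and Janssen \cite{DJ} gave general conditions
for higher criticism to have full power or no power.

Ditzhaus \cite{D} carried this theory over to all $s\in\R$. His central tool is
the complete detection theorem \cite[Theorem 3.1]{D}. (We use the numbering of
the March 2018 preprint.) Its proof passes to subsequences and distinguishes
whether a ratio of tail probabilities stays bounded. It then combines a ratio
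limit theorem for the empirical distribution function with a Taylor expansion
and an estimate from \cite{DJ} in one case, and with growth bounds for the
divergences in the other. Later, D\"umbgen and Wellner \cite{DW} obtained a
related consistency criterion for penalized versions of $S_n(s)$,
$-1\le s\le2$. They also proved a no-power result for contiguous alternatives
with a fixed score function. Donoho and Kipnis \cite{DK} used a coupling to show
that higher criticism has no power strictly below a certain boundary.

Our proofs are built around $s=1/2$. This member of the family is a squared
metric, and every other member dominates a multiple of it. In that metric the
sampling error has a bounded second moment under every alternative, so the
case distinction disappears. We obtain the following.
\begin{enumerate}
\item[(i)] The complete detection theorem follows from a finite sample power
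  bound. Neither a limit theorem nor any empirical process theory is needed.
\item[(ii)] The extension of the null limit to all $s\in\R$
  \cite[Theorem 2.1]{D} follows from one fourth moment bound.
\item[(iii)] The no-power theorem \cite[Theorem 3.2]{D} holds under contiguity
  alone. Its further hypotheses can be deleted.
\item[(iv)] The optimality theorem \cite[Theorem 4.3]{D} follows from (i) and a
  change of variables.
\end{enumerate}
No result of \cite{D} or \cite{DJ} is used. Besides the inequalities of Doob and
Hardy, we quote only Jaeschke's classical limit law \eqref{eq:jaeschke}, which
is also the starting point in \cite{JW,D}. It plays no part in (i) and can be
avoided in (iv).

Several ingredients are borrowed. The square root has been used to stabilize
variances since Bartlett \cite{B}, and $S_n(1/2)$ is due to \cite{JW}, as is the
comparison of $S_n(s)$ with $S_n(2)$ by Taylor expansion. The martingale in
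Lemma~\ref{lem:null} is standard \cite{SW}, and \eqref{eq:weighted} is a
weighted bound of the type studied by Mason \cite{M}. Discarding ranges that are
too short to contain the maximum is an idea of \cite{DJ,D}. The undetectability
half of (iv) follows the Hellinger method of \cite{CW}.

Section~\ref{sec:null} introduces the statistics and their null limit.
Section~\ref{sec:alt} treats their power, and Section~\ref{sec:appl} applies the
results to sparse mixtures. After a discussion in Section~\ref{sec:disc}, all
proofs are given in Section~\ref{sec:proofs}.

\section{The test family and its limit under the null}\label{sec:null}

\subsection{The test statistics}

As in the proofs of \cite{D}, we replace the observations by their $p$-values.
Thus $P_0$ is uniform on $(0,1)$, and $\mu_n$ is a distribution on $(0,1)$,
possibly with atoms. Let $\F_n$ be the empirical distribution function, let
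$X_{1:n}\le\dots\le X_{n:n}$ be the order statistics, and put
\[
  J_n=[X_{1:n},X_{n:n})=\{x:0<\F_n(x)<1\}.
\]
For $s\in\R$ let $\phi_s$ be the convex function on $(0,\infty)$ determined by
$\phi_s(1)=\phi_s'(1)=0$ and $\phi_s''(y)=y^{s-2}$. For $u,v\in(0,1)$ define
\[
  K_s(u,v)=v\,\phi_s\Bigl(\frac uv\Bigr)+(1-v)\,\phi_s\Bigl(\frac{1-u}{1-v}\Bigr),
  \qquad
  S_n(s)=\sup_{x\in J_n}K_s(\F_n(x),x),
\]
with $\sup\emptyset=0$. The choices $s=2$ and $s=1$ correspond to higher
criticism and to the Berk--Jones test. Writing $w(v)=v(1-v)$, we have
$K_2(u,v)=(u-v)^2/(2w(v))$. Since $\phi_{1/2}(y)=2(\sqrt y-1)^2$, we also have
$K_{1/2}=\rho^2$, where
\[
  \rho(u,v)=\Bigl(2\bigl(\sqrt u-\sqrt v\bigr)^2
   +2\bigl(\sqrt{1-u}-\sqrt{1-v}\bigr)^2\Bigr)^{1/2}.
\]
This is the Euclidean distance between two points of the plane, and hence a
metric on $[0,1]$.

\subsection{Limit distribution under the null}

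Put $\ell_n=\log\log n$ and $r_n=\ell_n+\frac12\log\ell_n-\frac12\log(4\pi)$. Let
$Y$ have distribution function $y\mapsto\exp(-4e^{-y})$, and define
\[
  Z_n(x)=\frac{\sqrt n\,|\F_n(x)-x|}{\sqrt{w(x)}},\qquad
  Z_n^*=\sup_{0<x<1}Z_n(x).
\]
Jaeschke's theorem (\cite{J}, see also \cite[Section 16.1]{SW}) states that
under $P_0^n$
\begin{equation}\label{eq:jaeschke}
  Y_n:=\sqrt{2\ell_n}\,Z_n^*-\ell_n-r_n\dto Y .
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{D}}]\label{thm:null}
For every $s\in\R$, under $P_0^n$,
\[
  nS_n(s)-\tfrac12(Z_n^*)^2\to0\ \text{ in probability}
  \qquad\text{and}\qquad nS_n(s)-r_n\dto Y .
\]
\end{theorem}

In particular, the type 1 error probability of
$\varphi_n(s)=\mathbf 1\{nS_n(s)>2\ell_n\}$ tends to $0$.

\section{Asymptotic power under the alternative}\label{sec:alt}

Let $G_n$ be the distribution function of $Q_n$. In \cite{DJ,D} the strength of
the alternative is measured by
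\[
  H_n(v)=\frac{\sqrt n\,\varepsilon_n}{\sqrt v}
  \Bigl(|\mu_n(0,v]-v|+|\mu_n(1-v,1)-v|\Bigr),\qquad 0<v\le\tfrac12 .
\]
We work instead with
\[
  D_n(x)=\sqrt n\,\rho(G_n(x),x),\qquad 0<x<1 .
\]

\begin{theorem}[Complete detection]\label{thm:power}
Let $s\in\R$. There is a constant $c_s>0$, depending only on $s$, such that the
following holds.
\begin{enumerate}
\item[(a)] If $\varepsilon_n\le1/2$ and $D_n(x)>0$, then
\[
  Q_n^n\Bigl(nS_n(s)<\frac{c_s}{4}D_n(x)^2\Bigr)\le\frac{16}{D_n(x)^2}.
\]
\item[(b)] Suppose that $H_n(v_n)/\ell_n\to\infty$ for some $v_n\in[1/n,1/2]$.
Then $nS_n(s)/\ell_n\to\infty$, and hence $nS_n(s)-r_n\to\infty$, in
$Q_n^n$-probability.
\end{enumerate}
\end{theorem}

Part (b) contains \cite[Theorem 3.1]{D}, where $nv_n\to\infty$ is required.
Under its hypothesis the tests $\varphi_n(s)$ completely separate
$\mathcal H_{0,n}$ and $\mathcal H_{1,n}$.

We turn to the detection boundary. The sequence $Q_n^n$ is \emph{contiguous} to
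$P_0^n$ if $P_0^n(A_n)\to0$ implies $Q_n^n(A_n)\to0$. In the next theorem $Q_n$
need not be a mixture.

\begin{theorem}[No power]\label{thm:nopower}
Let $Q_n$ be any distributions on $(0,1)$ such that $Q_n^n$ is contiguous to
$P_0^n$. Then $nS_n(s)-r_n\dto Y$ under $Q_n^n$ for every $s\in\R$.
\end{theorem}

The distribution function of $Y$ is continuous, so the convergence of
distribution functions in Theorems~\ref{thm:null} and~\ref{thm:nopower} is
uniform. Hence the tests $\mathbf 1\{S_n(s)>c_n\}$ have no power, whatever the
critical values $c_n$. In \cite[Theorem 3.2]{D} this is proved under mutual
contiguity and the additional assumption that $H_n=o(\ell_n^{-1/2})$ uniformly
on two intervals that cover most of $(1/n,1/2)$ on the logarithmic scale.

\section{Application to the model of Cai and Wu}\label{sec:appl}

Let $\varepsilon_n=n^{-\beta}$ with $\beta\in(1/2,1]$, and let $\mu_n$ have
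Lebesgue density $L_n$. Put $\bar L_n(u)=\max\{L_n(u),L_n(1-u)\}$. For
$t\ge t_n:=\log2/\log n$ define
\[
  h_n(t)=\log\bar L_n(n^{-t}),\qquad
  q_n(t)=\frac{h_n(t)}{\log n}-t+\frac{\min\{t,1\}+1}{2}.
\]
Here $h_n$ is the function used in \cite{CW,D}. The abbreviation $q_n$ only
shortens the hypotheses of \cite[Theorem 4.3]{D}, which are as follows.

\begin{theorem}[{\cite[Theorem 4.3]{D}}]\label{thm:cw}
Let $\beta^*\in\R$. Assume that for every $\delta>0$ there is a $\kappa>0$ such
that, for all large $n$,
\begin{align}
  &q_n\ge\beta^*-\delta\ \text{ on a subset of $[t_n,\infty)$ of Lebesgue measure
   at least $\kappa$},\label{eq:lower}\\
  &q_n<\beta^*+\delta\ \text{ almost everywhere on $[t_n,\infty)$}.\label{eq:upper}
\end{align}
Assume also that one of the following holds for some $M\ge1$.
\begin{enumerate}
\item[(A)] On $[M,\infty)$, $q_n$ converges uniformly to a real function $q$.
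\item[(B)] There are $\lambda_n>0$ with $\lambda_nn^\eta\to\infty$ for all
$\eta>0$ such that, for every $\delta>0$ and all large $n$,
$q_n(t)+\lambda_nt/\log n<\beta^*+\delta$ for almost every $t\ge M$.
\end{enumerate}
Then $\beta^*$ is the detection threshold, and every member of the family
attains it. That is, if $\beta<\beta^*$, the tests $\varphi_n(s)$ completely
separate $\mathcal H_{0,n}$ and $\mathcal H_{1,n}$ for every $s\in\R$. If
$\beta>\beta^*$, all tests have no power.
\end{theorem}

\section{Discussion}\label{sec:disc}

Both power theorems rest on the inequality
\begin{equation}\label{eq:triangle}
  \bigl|\sqrt n\,\rho(\F_n(x),x)-D_n(x)\bigr|\le\sqrt n\,\rho(\F_n(x),G_n(x))
\end{equation}
or on a rearrangement of it. If $D_n$ is large at one point, that point reveals
the signal. Under contiguity, $D_n^2$ has a bounded sum over about $\log n$
dyadic scales. It is then negligible on almost all of them, and the remaining
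scales are too few to contain the maximum. Jager and Wellner
\cite[Section 6, Problem 4]{JW} asked for a contiguity theory for $S_n(s)$.
Theorem~\ref{thm:nopower} gives the answer for i.i.d.\ observations, and we have
not found it in this generality in the literature.

We have not revisited the calculations for normal noise and for exponential
families in \cite[Theorems 4.4--4.6]{D}. They can be combined with the theorems
above as before, except that a no-power statement now needs no estimate of $H_n$.

\section{Proofs}\label{sec:proofs}

We need two lemmas. The proof of Theorem~\ref{thm:power} uses only parts (a) and
(b) of the first one.

\begin{lemma}\label{lem:K}
For $s\in\R$ there are $c_s,C_s>0$ such that, for all $u,v\in(0,1)$:
\begin{enumerate}
\item[(a)] $\rho(u,v)^2\le4|u-v|$ and $\rho(u,v)^2\le2(u-v)^2/w(v)$, also for
  $u\in\{0,1\}$;
\item[(b)] $K_s(u,v)\ge c_s\,\rho(u,v)^2$;
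\item[(c)] $|K_s(u,v)-K_2(u,v)|\le C_s|u-v|^3/w(v)^2$ if $|u-v|\le w(v)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $(\sqrt a-\sqrt b)^2\le\min\{|a-b|,(a-b)^2/b\}$ to both terms of
$\rho^2$.

For (b) it suffices to show $\inf_{y\neq1}\phi_s(y)/\phi_{1/2}(y)>0$. On
$[1/2,2]$ the ratio is positive and continuous, with limit $1$ at $y=1$. For
$y\le1/2$ we have $\phi_s(y)\ge\phi_s(1/2)$ and $\phi_{1/2}(y)\le2$. For $y\ge2$
we have $\phi_s(y)\ge(y-1)\phi_s(2)$ by convexity, and $\phi_{1/2}(y)\le2(y-1)$.

For (c), Taylor's theorem gives $|\phi_s(1+z)-z^2/2|\le C_s|z|^3$ for
$|z|\le1/2$. Insert $z=(u-v)/v$ and $z=(v-u)/(1-v)$, and use
$v^{-2}+(1-v)^{-2}\le w(v)^{-2}$.
\end{proof}

For integers $k,m\ge1$ define the dyadic blocks and the extreme tails
\[
  I_k=\bigl\{x:2^{-k-1}<\min\{x,1-x\}\le2^{-k}\bigr\},\qquad
  E_{n,m}=\{x\in(0,1):nw(x)<m\}.
\]
The blocks partition $(0,1)$, and $2^{-k-2}\le w\le2^{-k}$ on $I_k$. Below, $C$
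denotes an absolute constant that may change from line to line.

\begin{lemma}\label{lem:null}
Under $P_0^n$ the following holds.
\begin{enumerate}
\item[(a)] If $2^k\le n$, then $P_0^n(\sup_{I_k}Z_n>\lambda)\le C\lambda^{-4}$ for
  all $\lambda>0$.
\item[(b)] For fixed $s$ and $m$,
  $\sup_{x\in E_{n,m}\cap J_n}nK_s(\F_n(x),x)=O_P(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the symmetry $x\mapsto1-x$ we need only consider $x\le1/2$.

(a) Put $a=2^{-k}$. Given the observations in $(0,x]$, each of the others
exceeds $y>x$ with probability $(1-y)/(1-x)$. So $(1-\F_n(x))/(1-x)$ is a
martingale in $x$, and so is $W(x)=n(\F_n(x)-x)/(1-x)$. The fourth central moment
of the binomial variable $n\F_n(a)$ is at most $na+3(na)^2\le4(na)^2$. Hence
$E\,W(a)^4\le64(na)^2$. On $I_k\cap(0,1/2]$ we have $Z_n\le2|W|/\sqrt{na}$, and
the claim follows from Doob's inequality
$P(\sup_{x\le a}|W(x)|\ge t)\le t^{-4}E\,W(a)^4$.

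(b) Let $0<\delta<1$. Outside an event of probability at most $\delta+2m\delta$
we have $nX_{1:n}\ge\delta$ and $n\F_n(2m/n)\le1/\delta$. Then every $x\le1/2$ in
$E_{n,m}\cap J_n$ satisfies $\delta\le nx\le2m$ and $1\le n\F_n(x)\le1/\delta$.
Therefore
\[
  nK_s(\F_n(x),x)=nx\,\phi_s\Bigl(\frac{n\F_n(x)}{nx}\Bigr)
  +n(1-x)\,\phi_s\bigl(1+O(1/n)\bigr)
\]
is bounded for large $n$ by a constant depending only on $s,m,\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
By \eqref{eq:jaeschke},
\[
  \tfrac12(Z_n^*)^2-r_n=Y_n+\frac{(r_n-\ell_n+Y_n)^2}{4\ell_n}\dto Y .
\]
So it suffices to prove the first assertion, and we know that $Z_n^*\to\infty$
in probability. Fix $m\ge8$, let $n\ge4m$, and consider the event
\begin{equation}\label{eq:weighted}
  \Omega_{n,m}=\bigl\{Z_n(x)\le(nw(x))^{1/8}\text{ for all }x\notin E_{n,m}\bigr\}.
\end{equation}
A block containing a point outside $E_{n,m}$ has $n2^{-k}\ge m$. Thus
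Lemma~\ref{lem:null}(a) gives
\[
  P_0^n(\Omega_{n,m}^c)\le\sum_{k:\,n2^{-k}\ge m}C\,(n2^{-k-2})^{-1/2}\le Cm^{-1/2}.
\]
On $\Omega_{n,m}$ every $x\notin E_{n,m}$ satisfies
$|\F_n(x)-x|/w(x)=Z_n(x)/\sqrt{nw(x)}\le m^{-3/8}\le1/2$. Hence $x\in J_n$, and
Lemma~\ref{lem:K}(c) yields
\begin{equation}\label{eq:compare}
  \bigl|nK_s(\F_n(x),x)-\tfrac12Z_n(x)^2\bigr|
  \le\frac{C_sZ_n(x)^3}{\sqrt{nw(x)}}\le C_sm^{-1/8}.
\end{equation}
On $E_{n,m}\cap J_n$ both terms on the left are uniformly $O_P(1)$ by
Lemma~\ref{lem:null}(b). On $E_{n,m}\setminus J_n$ we have $Z_n^2\le4m$, since
$1/2\in J_n$ on $\Omega_{n,m}$ and so $|\F_n(x)-x|=\min\{x,1-x\}\le2w(x)$ there.
As $Z_n^*\to\infty$, the set $E_{n,m}$ affects neither supremum in the limit, and
\[
  \limsup_{n\to\infty}P_0^n\Bigl(\bigl|nS_n(s)-\tfrac12(Z_n^*)^2\bigr|
  >C_sm^{-1/8}\Bigr)\le Cm^{-1/2}.
\]
Let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
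(a) Write $G=G_n(x)$ and $D=D_n(x)$. Since $\varepsilon_n\le1/2$, we have
$G\ge x/2$ and $1-G\ge(1-x)/2$. With Lemma~\ref{lem:K}(a) this gives
$\min\{G,1-G\}\ge|G-x|\ge D^2/(4n)$. Hence
\[
  Q_n^n(x\notin J_n)=(1-G)^n+G^n\le2e^{-D^2/4}\le8/D^2 .
\]
Again by Lemma~\ref{lem:K}(a),
\[
  E\bigl[n\rho(\F_n(x),G)^2\bigr]\le\frac{2n\operatorname{Var}\F_n(x)}{G(1-G)}=2 .
\]
So $\sqrt n\,\rho(\F_n(x),G)>D/2$ has probability at most $8/D^2$. Outside these
two events, Lemma~\ref{lem:K}(b) and the triangle inequality
\eqref{eq:triangle} give
\[
  nS_n(s)\ge c_s\,n\rho(\F_n(x),x)^2\ge c_sD^2/4 .
\]

(b) Write $v=v_n$ and $d_n=\max\{D_n(v),D_n(1-v)\}$. By definition, $H_n(v)$ is
the sum of $\sqrt{n/v}\,|y-v|$ over the two values $y=G_n(v)$ and
$y=1-G_n(1-v)$. Both satisfy $|\sqrt y-\sqrt v|\le d_n/\sqrt{2n}$. From
$|y-v|\le2\sqrt v\,|\sqrt y-\sqrt v|+(\sqrt y-\sqrt v)^2$ and $nv\ge1$ we get
\begin{equation}\label{eq:HD}
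  H_n(v_n)\le3d_n+d_n^2 .
\end{equation}
Thus $d_n^2/\ell_n\to\infty$. Now apply (a), and note that $r_n/\ell_n\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nopower}]
By Theorem~\ref{thm:null} and contiguity, $nS_n(s)-nS_n(1/2)\to0$ in
$Q_n^n$-probability. So we may take $s=1/2$. We may also assume that $Q_n$ has a
density $g_n$. Indeed, by contiguity the sample avoids a Lebesgue null set
carrying the singular part of $Q_n$ with probability tending to $1$.
Conditioning on this keeps the sample i.i.d.\ and changes $Q_n^n$ by $o(1)$ in
total variation.

\emph{1. The size of $D_n$.} Let $f_n=\sqrt n(\sqrt{g_n}-1)$ on $(0,1)$ and
$\Lambda_n=\mathrm dQ_n^n/\mathrm dP_0^n$. Both $P_0^n(\Lambda_n>1)$ and
$Q_n^n(\Lambda_n\le1)$ are at most
\begin{equation}\label{eq:affinity}
  \int\sqrt{\Lambda_n}\dd P_0^n=\Bigl(1-\frac{\|f_n\|_2^2}{2n}\Bigr)^n .
\end{equation}
By contiguity this cannot tend to $0$ along a subsequence, so
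$A:=\sup_n\|f_n\|_2<\infty$. The triangle inequality in $L^2(0,x)$ and in
$L^2(x,1)$ gives
\begin{equation}\label{eq:Dbounded}
  D_n(x)\le\sqrt2\,A\qquad\text{for all }x .
\end{equation}
Put $\Psi(y)=\int_0^{\min\{y,1\}}|f_n|$. Let $a=2^{-k}\ge1/n$ and
$x\in I_k\cap(0,1/2]$. By Lemma~\ref{lem:K}(a) and
$g_n-1=2f_n/\sqrt n+f_n^2/n$,
\[
  D_n(x)\le\sqrt{\frac{8n}{a}}\int_0^a|g_n-1|
  \le\sqrt8\,\Bigl(\frac{2\Psi(a)}{\sqrt a}+\frac{A^2}{\sqrt{na}}\Bigr).
\]
Monotonicity gives $\Psi(a)^2/a\le2\int_a^{2a}(\Psi(y)/y)^2\dd y$, and Hardy's
inequality \cite[Theorem 327]{HLP} says that
$\int_0^\infty(\Psi(y)/y)^2\dd y\le4\|f_n\|_2^2$. Summing over $k$ and treating
$x>1/2$ symmetrically, we obtain
\begin{equation}\label{eq:hardy}
  \sum_{k:\,2^k\le n}\ \sup_{I_k}D_n^2\le C(A^2+A^4).
\end{equation}

\emph{2. Comparison with a null sample.} Define
\[
  R_n(x)=\sqrt n\,\rho(\F_n(x),x),\qquad R_n'(x)=\sqrt n\,\rho(\F_n(x),G_n(x)),
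\]
and let $T_n$ and $T_n'$ be their suprema over $J_n$. Then $T_n^2=nS_n(1/2)$,
and $|R_n-R_n'|\le D_n$ by the triangle inequality. As $G_n$ is continuous,
$(T_n')^2$ is almost surely the statistic $nS_n(1/2)$ of the uniform sample
$G_n(X_1),\dots,G_n(X_n)$. Theorem~\ref{thm:null} therefore shows that under
$Q_n^n$
\begin{equation}\label{eq:Tprime}
  (T_n')^2-r_n\dto Y,\qquad T_n'/\sqrt{\ell_n}\to1\ \text{ in probability}.
\end{equation}

Call a block $I_k$ with $2^k\le n$ bad if $\sup_{I_k}D_n>\ell_n^{-2/3}$. By
\eqref{eq:hardy} there are $O(\ell_n^{4/3})$ bad blocks. Let $B_n$ be the union
of these blocks and $E_{n,1}$. Then $D_n\le\ell_n^{-2/3}$ outside $B_n$. Since
$R_n\le\sqrt2\,Z_n$, Lemma~\ref{lem:null} and a union bound give
\[
  \sup_{B_n\cap J_n}R_n=O_P(\ell_n^{1/3})=o_P(\sqrt{\ell_n})\qquad\text{under }P_0^n .
\]
By contiguity this supremum is $o_P(\sqrt{\ell_n})$ under $Q_n^n$ as well. By
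\eqref{eq:Dbounded} the same holds for $R_n'$. In view of \eqref{eq:Tprime}, with
$Q_n^n$-probability tending to $1$ the set $B_n$ contributes neither to $T_n'$
nor to $T_n$, and then $|T_n-T_n'|\le\ell_n^{-2/3}$. Consequently
$T_n^2-(T_n')^2=O_P(\ell_n^{-1/6})$, and \eqref{eq:Tprime} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
Put $\delta=|\beta-\beta^*|/2$. The substitution $u=n^{-t}$ gives
\begin{equation}\label{eq:subst}
  n^{q_n(t)}=\frac{\sqrt n\,u\,\bar L_n(u)}{\sqrt{\max\{u,1/n\}}},\qquad
  |\mathrm du|=u\log n\dd t .
\end{equation}

\emph{The case $\beta<\beta^*$.} By \eqref{eq:subst} and \eqref{eq:lower},
\[
  \sqrt n\int_0^{1/2}\frac{\bar L_n(u)\dd u}{\sqrt{\max\{u,1/n\}}}
  =\log n\int_{t_n}^\infty n^{q_n(t)}\dd t\ge\kappa\,n^{\beta+\delta}\log n .
\]
Cover $(0,1/2]$ by $(0,1/n]$ and the intervals $(2^{-k-1},2^{-k}]$ with
$2\le2^k\le n$. There are at most $3\log n$ intervals, and the one with right
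endpoint $a$ contributes at most $\sqrt{2n/a}\int_0^a\bar L_n$ to the left side.
Hence some $v_n\in[1/n,1/2]$ satisfies
$\sqrt{n/v_n}\int_0^{v_n}\bar L_n\ge\kappa n^{\beta+\delta}/5$. It follows that
\begin{equation}\label{eq:poly}
  H_n(v_n)\ge n^{-\beta}\sqrt{\frac n{v_n}}\Bigl(\int_0^{v_n}\bar L_n-2v_n\Bigr)
  \ge\frac\kappa5\,n^{\delta}-2n^{1/2-\beta}.
\end{equation}
Theorems~\ref{thm:power}(b) and~\ref{thm:null} now give complete separation.

\emph{The case $\beta>\beta^*$.} Let $g_n=1+\varepsilon_n(L_n-1)$ and
$f_n=\sqrt n(\sqrt{g_n}-1)$. It suffices to show $\|f_n\|_2\to0$. For then the
affinity \eqref{eq:affinity} tends to $1$, so $\Lambda_n\to1$ in $L^1(P_0^n)$ and
no test has power. We bound $(\sqrt{g_n}-1)^2$ by $|g_n-1|$ within distance $1/n$
of $\{0,1\}$, and by $(g_n-1)^2$ elsewhere. With \eqref{eq:subst} this gives
\begin{align*}
  \|f_n\|_2^2&\le2n\varepsilon_n^2\int_{1/n}^{1/2}(\bar L_n^2+1)
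   +2n\varepsilon_n\int_0^{1/n}(\bar L_n+1)\\
  &=2\log n\Bigl(\int_{t_n}^1n^{2(q_n(t)-\beta)}\dd t
   +\int_1^\infty n^{q_n(t)-\beta}\dd t\Bigr)+o(1).
\end{align*}
By \eqref{eq:upper}, $q_n-\beta\le-\delta$ almost everywhere, so the range
$t\le M$ contributes $O(n^{-\delta}\log n)$. It remains to consider $t\ge M$.

Under (B) the integrand is at most $n^{-\delta}e^{-\lambda_nt}$, and the
contribution is $O(n^{-\delta}\lambda_n^{-1}\log n)=o(1)$.

Under (A), condition \eqref{eq:upper} implies $q\le\beta^*$ almost everywhere.
Fix $N\ge2$ with $|q_N-q|\le1$ on $[M,\infty)$. As $\bar L_N$ is integrable,
\eqref{eq:subst} shows that $N^{q_N}$, and hence $N^{q-\beta^*}$, is integrable on
$[M,\infty)$. For large $n\ge N$ we have almost everywhere
\[
  n^{q_n-\beta}\le n^{-\delta}\,n^{q-\beta^*}\le n^{-\delta}N^{q-\beta^*}.
\]
The contribution is therefore $O(n^{-\delta}\log n)=o(1)$.
\end{proof}

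\begin{remark}
Jaeschke's theorem enters the last proof only through the critical value. There
are at most $\log_2n$ blocks with $2^k\le n$, so Lemma~\ref{lem:null} and
\eqref{eq:compare} alone give $nS_n(s)=O_P(\sqrt{\log n})$ under the null. By
\eqref{eq:poly}, \eqref{eq:HD} and Theorem~\ref{thm:power}(a), the tests
$\mathbf 1\{nS_n(s)>\log n\}$ then completely separate the hypotheses for
$\beta<\beta^*$.
\end{remark}

\end{document}
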